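\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{propintro}[theointro]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{definition}[subsubsection]{Definition}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\def\fF{\mathfrak{F}}
\def\vol{\mathrm{vol}}
\def\ord{\mathrm{ord}}
\def\Ent{\mathrm{Ent}}
\def\Supp{\mathrm{Supp}}
\def\eps{\varepsilon}

\begin{document}

\title[Calabi dream surfaces]
{Calabi dream surfaces, exceptional curves and the variation of the
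polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler surface of nonnegative Kodaira dimension with
$c_1^2\geq 0$, for instance a minimal one. Then every K\"ahler class of $X$
contains an extremal metric if, and only if, every contractible curve in $X$
contracts to log canonical singularities. This completes the classification of
the minimal Calabi dream surfaces. Existence comes from a criterion for a single
class $\Omega$ with $K_X\cdot\Omega=\lambda\Omega^2>0$: it suffices that the
negative part of the Zariski decomposition of $2\lambda\Omega-K_X$ be Kawamata
log terminal. We apply the result to surfaces in $\PP^3$, and show that the
hypothesis on $c_1^2$ cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}
Every K\"ahler class on a compact Riemann surface has a canonical
representative, and by Yau's theorem \cite{yau} so does every K\"ahler class on
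a Calabi-Yau manifold. Calabi \cite{calabi} proposed extremal metrics as the
canonical representatives in general, but these need not exist
\cite{levine,bdb}. Chen and Cheng \cite{cc} call a compact K\"ahler manifold a
{\it Calabi dream manifold} if each of its K\"ahler classes contains an extremal
metric, and they ask how large this class of manifolds is, already in dimension
two. We answer this question for minimal surfaces.

Throughout, $X$ is a compact connected K\"ahler surface with canonical class
$K_X$ and Kodaira dimension $\kappa(X)$. A {\it polarization} is a K\"ahler
class $\Omega\in H^{1,1}(X,\RR)$, not necessarily rational. We set
\begin{equation}\label{lambda}
\lambda=\lambda(\Omega)=\frac{K_X\cdot\Omega}{\Omega^2}\, ,
\end{equation}
which is a negative multiple of the average scalar curvature. A K\"ahler metric
is extremal if the gradient of its scalar curvature is holomorphic. When
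$\kappa(X)\geq 0$, no nonzero holomorphic vector field has a zero, so the
extremal metrics are the K\"ahler metrics of constant scalar curvature (cscK).

A reduced curve $C\subset X$, possibly reducible, is {\it exceptional} if the
intersection matrix of its components is negative definite. By Grauert's theorem
these are the curves that contract to normal singular or smooth points. We say
that $C$ is {\it log canonical} if these points are (cf. \S\ref{sec:exc}). For
example, a smooth connected curve of negative self-intersection is log canonical
exactly when its genus is $0$ or $1$.

\subsection{Main result}
Two kinds of results on Calabi dream surfaces with $\kappa\geq 0$ are known.

On the side of existence, Chen and Cheng \cite{cc} proved that a surface with
$c_1<0$ and no curve of negative self-intersection is a Calabi dream surface.
Their proof goes through the $J$-equation, which is solvable when
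$2\lambda\Omega-K_X$ is K\"ahler \cite{chen,sw}. This method stops at the first
negative curve of positive canonical degree, even a smooth rational one, since
that curve can be given arbitrarily small area.

On the side of obstructions, Ross \cite{ross} found unstable polarizations on
surfaces with $c_1<0$. Panov and Ross \cite{pr} showed that a divisor of
arithmetic genus at least two with exceptional support destabilizes some
polarization. Odaka \cite{odaka} proved that normal K-semistable varieties are
log canonical, which suggests where the dividing line should be.
\medskip

Our strategy has a parallel in the deformation theory of LeBrun and Simanca \cite{ls}
and of Rollin, Simanca and Tipler \cite{rst}. There the obstruction, a Futaki
invariant, is regarded as a function of the polarization, and it is removed by
moving the polarization in directions detected by its differential. On our
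surfaces the Futaki invariant of vector fields is zero, and that theory says
only that the cscK classes form an open set. The remaining obstructions are the
Futaki invariants of degenerations. Each of them is controlled by slopes
$(K_X+B)\cdot P/P^2$, where $B$ is a divisor and $P=\Omega-Z$ is obtained from
$\Omega$ by subtracting an effective divisor. We differentiate these slopes with
respect to $P$. In place of a nondegeneracy condition, we find that the
differential has a sign in every nef direction. So $P$ can be moved a finite
distance, until the support of $Z$ is exceptional, and at that point only the
singularities of the contraction matter. Together with the valuative criterion
for cscK metrics \cite{li,bj,mw}, this gives:

\begin{theointro}\label{theo}
Let $X$ be a compact K\"ahler surface with $\kappa(X)\geq 0$ and
$c_1^2(X)\geq 0$. The following conditions are equivalent:
\begin{itemize}
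\item every K\"ahler class of $X$ contains an extremal metric,
\item every exceptional curve in $X$ is log canonical.
\end{itemize}
\end{theointro}

\begin{remark}
The existence part follows from Theorem \ref{theotech}, which treats one
polarization at a time and also applies to surfaces that are not Calabi dream
surfaces. The other implication holds with no hypothesis on $c_1^2$
(Proposition \ref{prop:obstruction}).
\end{remark}

\subsection{Applications}
Theorem \ref{theo} contains the result of \cite{cc} quoted above. It is new as
soon as $X$ has a negative curve of positive canonical degree and satisfies the
second condition. Among related results, Martinez-Garcia \cite{mg} showed that
$\PP^2$ and $\PP^1\times\PP^1$ are the only rational surfaces with a cscK metric
in every class. More recently, Sha \cite{sha} determined the classes of positive
scalar curvature on minimal surfaces, and Sj\"ostr\"om Dyrefelt \cite{sd26}
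found a cscK class on a birational model of any projective variety.

\subsubsection{Minimal surfaces}
The geometrically ruled case was settled in \cite{calabi,acgt1,acgt2}. Adding
Theorem \ref{theo}, we get a complete list.

\begin{corintro}\label{cor:min}
A minimal compact K\"ahler surface is a Calabi dream surface if, and only if, it
is one of the following:
\begin{enumerate}
\item $\PP^2$ or a Hirzebruch surface;
\item $\PP(E)$ over an elliptic curve, with $E$ decomposable or stable;
\item $\PP(E)$ over a curve of genus at least two, with $E$ polystable;
\item a surface with $\kappa\geq 0$ whose exceptional curves are all log
canonical.
\end{enumerate}
\end{corintro}

\subsubsection{Surfaces in $\PP^3$}
The criterion is easy to check when the negative curves are known.

\begin{corintro}\label{cor:p3}
Let $d\geq 5$. A very general surface of degree $d$ in $\PP^3$ containing a line
is a Calabi dream surface. A very general surface of degree $d$ containing a
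conic is a Calabi dream surface if, and only if, $d=5$.
\end{corintro}

\subsubsection{The sign of $c_1^2$}
Further obstructions appear when $c_1^2<0$.

\begin{propintro}\label{prop:k3}
There is a blow-up of a $K3$ surface whose exceptional curves are all log
canonical, and which is not a Calabi dream surface.
\end{propintro}

We do not classify the nonminimal Calabi dream surfaces that are uniruled or
have $c_1^2<0$.

\subsection{Plan of the paper}
In \S\ref{s2} we recall the positivity of classes on a K\"ahler surface and
compute the variation of the slope. In \S\ref{s3} we state the two known results
that relate cscK metrics to degenerations, and turn each into a statement about
intersection numbers. Theorem \ref{theo} and its version for a single class are
proved in \S\ref{s4}. The comparison with the $J$-equation and the applications
are in \S\ref{s5}.

\section{Polarizations and exceptional curves}\label{s2}
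Divisors have real coefficients unless stated otherwise, and we use the same
letter for a divisor and its class.

\subsection{The Zariski decomposition}\label{sec:zar}
The intersection form on $H^{1,1}(X,\RR)$ has signature $(1,h^{1,1}-1)$. Let
$$
\cP=\{\xi \mid \xi^2\geq 0,\ \xi\cdot\Omega\geq 0\}
$$
be the closed positive cone. It is convex, it does not depend on the
polarization $\Omega$, and any two of its elements have nonnegative product. We
use the following facts, valid on every compact K\"ahler surface \cite{bou}.
\begin{itemize}
\item Nef classes lie in $\cP$, and classes in $\cP$ are pseudoeffective. A
pseudoeffective class is nef if it is nonnegative on every curve.
\item A pseudoeffective class has a unique decomposition $\xi=\xi_++\xi_-$,
where $\xi_+$ is nef and $\xi_-$ is an effective divisor, zero or with
exceptional support, on whose components $\xi_+$ vanishes. If $\xi$ is the class
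of an effective divisor $Z$, then $\xi_-\leq Z$.
\item The volume is $\vol(\xi)=\xi_+^2\geq\xi^2$ if $\xi$ is pseudoeffective, and
zero otherwise. It is continuous, and does not decrease when a pseudoeffective
class is added. The class $\xi$ is big if $\vol(\xi)>0$, and $\xi_+$ depends
continuously on the big class $\xi$.
\end{itemize}

\subsection{Log canonical curves}\label{sec:exc}
Let $C=\sum C_i$ be an exceptional curve. The next lemma is standard
\cite[Lemma 3.41]{km}.

\begin{lemma}\label{lemma:neg}
Let $G$ be a divisor supported on $C$ with $G\cdot C_i\leq 0$ for all $i$. Then
$G$ is effective. If $G\cdot C_j<0$, then the coefficients of $G$ are positive
along the whole connected component of $C$ that contains $C_j$.
\end{lemma}

A {\it divisor over $X$} is an irreducible curve $F$ in an iterated blow-up
$\sigma:Y\to X$. Its log discrepancy is $A(F)=1+\ord_F(K_Y-\sigma^*K_X)$. For a
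divisor $B$ on $X$, we write $\ord_F(B)$ for the coefficient of $F$ in
$\sigma^*B$.

\begin{definition}
Let $B_C$ be the divisor supported on $C$ such that $(K_X+B_C)\cdot C_i=0$ for
all $i$. The curve $C$ is {\it log canonical} if $\ord_F(B_C)\leq A(F)$ for
every divisor $F$ over $X$. An effective divisor $N$ is {\it Kawamata log
terminal} (klt) if there is a $\theta<1$ such that $\ord_F(N)\leq\theta A(F)$
for every $F$.
\end{definition}

Suppose that $\sigma$ blows up points over $C$ and that $\Delta=\sigma^{-1}(C)$
has simple normal crossings. Then $\Delta$ is exceptional,
$K_Y+B_\Delta=\sigma^*(K_X+B_C)$, and $C$ is log canonical exactly when all
coefficients of $B_\Delta$ are at most $1$. If $C$ is smooth and connected of
genus $g$, with $C^2=-e$, then
\begin{equation}\label{smooth}
B_C=\Bigl(1+\frac{2g-2}{e}\Bigr)C\, .
\end{equation}
The log canonical surface singularities are the quotient, simple elliptic and
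cusp singularities, together with finite quotients of the last two
\cite[\S 4.1]{km}.

\subsection{Variation of the slope}
The following form of the Hodge index theorem is loosely analogous to the nondegeneracy
hypothesis of \cite{rst}.

\begin{lemma}\label{lemma:var}
Let $M,P,Q\in\cP$ with $P^2>0$, and put $P_s=P+sQ$. Then
$$
\frac{d}{ds}\,\frac{M\cdot P_s}{P_s^2}\leq 0\qquad\text{for all }s\geq 0\, .
$$
\end{lemma}

\begin{proof}
The derivative equals $-M\cdot Q^*/P_s^2$, where
$$
Q^*=2\,\frac{Q\cdot P_s}{P_s^2}\,P_s-Q\, .
$$
The map $Q\mapsto Q^*$ is an isometry that fixes the interior point $P_s$ of
$\cP$. So it preserves $\cP$, and $M\cdot Q^*\geq 0$.
\end{proof}

\section{Degenerations and their Futaki invariants}\label{s3}

\subsection{Test configurations}
Let $(Y,\Omega)$ be a polarized surface. Consider a threefold $\cY$ obtained
from $Y\times\PP^1$ by successive blow-ups of smooth $\CC^*$-invariant centers
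over $Y\times\{0\}$. Let $p:\cY\to Y$ be the projection and $\cY_0$ the fiber
over $0$. For a class $\cA$ that is the sum of $p^*\Omega$ and a divisor
supported on $\cY_0$, set
$$
{\rm M}(\cY,\cA)=(K_{\cY/\PP^1}+\cY_{0,\rm red}-\cY_0)\cdot\cA^2
-\tfrac 23\lambda(\Omega)\,\cA^3\, .
$$
Up to a positive factor, this is the Donaldson-Futaki invariant, corrected for
the multiplicities of $\cY_0$. It is unchanged when a multiple of $\cY_0$ is
added to $\cA$.

\begin{theorem}[\cite{bb,dr,sd}]\label{theo:semi}
If $\Omega$ contains a cscK metric and $\cA$ is K\"ahler, then
${\rm M}(\cY,\cA)\geq 0$.
\end{theorem}

By continuity the same holds when $\cA$ is nef. We apply this to the deformation
to the normal cone of a divisor, as in \cite{pr}, but keeping track of the
reduced divisor, as in \cite{bhj}.

\begin{proposition}\label{prop:test}
Let $W$ be an effective $\QQ$-divisor on $Y$ whose support $\Delta$ has simple
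normal crossings. If $\Omega$ contains a cscK metric and $\Omega-W$ is nef, then
$$
\fF(\Omega,W):=2\,\Omega\cdot\Delta-(K_Y+\Delta)\cdot W
+\lambda(\Omega)\Bigl(2\,\Omega\cdot W-\tfrac 23W^2\Bigr)\geq 0\, .
$$
\end{proposition}

\begin{proof}
Write $W=cZ$ with $Z$ integral and $c>0$. The sum of the ideals of
$Z\times\PP^1$ and $Y\times\{0\}$ is locally monomial. Blowing up strata of the
normal crossing divisor $\Delta\times\PP^1+Y\times\{0\}$ and of its preimages,
all over $0$, we obtain $\cY$ on which this ideal becomes $\cO(-\cE)$. Such
blow-ups are crepant for the pair, so
$$
K_{\cY/\PP^1}+\cY_{0,\rm red}-\cY_0=p^*(K_Y+\Delta)-\widetilde\Delta\, ,
$$
where $\widetilde\Delta$ is the strict transform of $\Delta\times\PP^1$.

The divisors $p^*Z-\cE$ and $\cY_0-\cE$ are effective and disjoint. Put
$\cA=p^*\Omega-c\,\cE$. Then
$$
\cA+c\cY_0=p^*\Omega+c(\cY_0-\cE)=p^*(\Omega-W)+c\cY_0+c(p^*Z-\cE)\, .
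$$
This class is written in two ways as a nef class plus an effective divisor, and
the two divisors are disjoint. Hence it is nef.

For classes $\eta,\eta'$ on $Y$ we have $\cE\cdot p^*\eta\cdot p^*\eta'=0$, and
also $\cE\cdot\cY_0=0$. The relation $(p^*Z-\cE)\cdot(\cY_0-\cE)=0$ then gives
$p^*\eta\cdot\cE^2=-\eta\cdot Z$ and $\cE^3=-Z^2$. Moreover $\widetilde\Delta$
does not meet $\cY_0-\cE$, so $\cE$ and $\cY_0$ have the same restriction to it.
Therefore
\begin{gather*}
p^*(K_Y+\Delta)\cdot\cA^2=-c^2(K_Y+\Delta)\cdot Z,\qquad
\widetilde\Delta\cdot\cA^2=-2c\,\Omega\cdot\Delta,\\
\cA^3=-3c^2\,\Omega\cdot Z+c^3Z^2 .
\end{gather*}
Thus ${\rm M}(\cY,\cA)=c\,\fF(\Omega,W)$, and Theorem \ref{theo:semi} applies.
\end{proof}

\subsection{Divisorial measures}
A sufficient condition for existence requires more general degenerations. A {\it
divisorial measure} on $X$ is a finite sum $\mu=\sum_{i=1}^r m_i\delta_{v_i}$
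with $m_i>0$ and $\sum m_i=1$. The $v_i=s_i\,\ord_{F_i}$ are distinct
valuations, with $s_i\in\QQ_{\geq 0}$ and $F_i$ a divisor over $X$; the value
$s_i=0$ gives the trivial valuation. We realize all the $F_i$ on a single
$\sigma:Y\to X$. The entropy of $\mu$ is
$$
\Ent(\mu)=\sum m_iA(v_i),\qquad A(v_i)=s_iA(F_i)\, .
$$

For $t\in\RR^r$ and $\tau\in\RR$, let $D_\tau=\sum_F z_F(\tau)F$ be the divisor
on $Y$ with
$$
z_F(\tau)=\max\Bigl(\{0\}\cup\Bigl\{\frac{\tau-t_i}{s_i}\ \Big|\ F_i=F,\
s_i>0\Bigr\}\Bigr)\, .
$$
Put $t_*=t_i$ if some $v_i$ is trivial, and $t_*=+\infty$ otherwise. For any
$\tau_0\leq\min t_i$, define
\begin{equation}\label{S}
S_\Omega(t)=\tau_0+\frac 1{\Omega^2}\int_{\tau_0}^{t_*}
\vol(\sigma^*\Omega-D_\tau)\,d\tau\, .
\end{equation}
The energy of $\mu$ is
\begin{equation}\label{energy}
\|\mu\|_\Omega=\sup_{t\in\RR^r}\bigl(S_\Omega(t)-m\cdot t\bigr)\, .
\end{equation}
It is differentiable in $\Omega$, and the Futaki invariant of $\mu$ is obtained
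by moving the polarization in the canonical direction:
$$
\beta(\mu)=\Ent(\mu)+\frac{d}{d\eps}\Big|_{\eps=0}\|\mu\|_{\Omega+\eps K_X}\, .
$$

\begin{theorem}[\cite{li,bj,mw}]\label{theo:val}
Suppose that there is a $\delta>0$ such that
$\beta(\mu)\geq\delta\|\mu\|_\Omega$ for every divisorial measure $\mu$. Then
$\Omega$ contains a cscK metric.
\end{theorem}

\begin{remark}
For rational classes this is the work of Li \cite{li} and of Boucksom and
Jonsson \cite{bj}, which rests on \cite{cc}. For arbitrary K\"ahler classes it
is Theorem A of Mesquita-Piccione and Witt Nystr\"om \cite{mw}, combined with
their valuative criterion. They display (\ref{S}) and (\ref{energy}) for
$s_i=1$; the general $s_i$ enter as follows. The number $S_\Omega(t)$ is the
largest energy of a non-Archimedean potential $\varphi$ with
$\varphi(v_i)\leq t_i$. By \cite{dxz}, that energy is the integral over $\tau$
of the masses of the Legendre transforms $\psi_\tau$ of $\varphi$. The
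constraint says that $\psi_\tau$ has generic Lelong number at least
$(\tau-t_i)/s_i$ along $F_i$, or that $\sup\varphi\leq t_i$ if $s_i=0$. The
largest mass compatible with these bounds is the volume in (\ref{S}).
\end{remark}

Let $T\leq t_*$ be the supremum of the $\tau<t_*$ for which
$\sigma^*\Omega-D_\tau$ is big.

\begin{lemma}\label{lemma:alpha}
The supremum in {\rm (\ref{energy})} is attained. There is a constant $a>0$,
depending only on $(X,\Omega)$, such that $\|\mu\|_\Omega\leq a\,\Ent(\mu)$.
\end{lemma}

\begin{proof}
Tian's $\alpha$-invariant of $\Omega$ is positive \cite{tian}. Pulling back the
integrability condition to $Y$, we get an $a>0$ such that $z\leq aA(F)$ whenever
$\sigma^*\Omega-zF$ is pseudoeffective. Since the volume in (\ref{S}) is at most
$\Omega^2$, it follows that
$$
S_\Omega(t)\leq T\leq t_i+aA(v_i)\qquad\text{for all }i\, .
$$
Averaging with the weights $m_i$ gives the inequality. The continuous function
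$S_\Omega(t)-m\cdot t$ is invariant under adding the same constant to all $t_i$.
By the same bound it tends to $-\infty$ as $\max t_i-\min t_i\to\infty$, so it
has a maximum.
\end{proof}

For a single valuation, the following computation is due to Dervan and Legendre
\cite{dl}.

\begin{proposition}\label{prop:beta}
Assume that $K_X$ is pseudoeffective, and let $t$ attain the supremum in {\rm
(\ref{energy})}. For $\tau<T$, put
$$
P_\tau=(\sigma^*\Omega-D_\tau)_+\, ,\qquad
\Lambda_\tau=\sum_{z_F(\tau)>0}A(F)\,F\, .
$$
Then for every $\theta\in[0,1]$,
$$
\beta(\mu)\geq(1-\theta)\Ent(\mu)+\frac 2{\Omega^2}\int_{\tau_0}^T
\bigl((\sigma^*K_X+\theta\Lambda_\tau)\cdot P_\tau-\lambda P_\tau^2\bigr)\,
d\tau\, .
$$
\end{proposition}

\begin{proof}
For small $\eps>0$, let $\Omega_\eps=\Omega+\eps K_X$ and
$t_i^\eps=t_i+\eps\theta A(v_i)$. Using $t^\eps$ as a competitor in
(\ref{energy}), we obtain
\begin{equation}\label{compete}
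\|\mu\|_{\Omega_\eps}-\|\mu\|_\Omega\geq
S_{\Omega_\eps}(t^\eps)-S_\Omega(t)-\eps\theta\,\Ent(\mu)\, .
\end{equation}
Passing from $t$ to $t^\eps$ leaves $t_*$ unchanged, and replaces $z_F(\tau)$ by
$\max(0,z_F(\tau)-\eps\theta A(F))$. So the class in the integrand of
$S_{\Omega_\eps}(t^\eps)$ is $\sigma^*\Omega-D_\tau+\eps\gamma_{\eps,\tau}$,
with
$$
\gamma_{\eps,\tau}=\sigma^*K_X+
\sum_F\min\bigl(z_F(\tau)/\eps,\ \theta A(F)\bigr)F\, .
$$
The class $\gamma_{\eps,\tau}$ is pseudoeffective. Hence, for $\tau<T$,
$$
\vol(\sigma^*\Omega-D_\tau+\eps\gamma_{\eps,\tau})\geq
\vol(P_\tau+\eps\gamma_{\eps,\tau})\geq(P_\tau+\eps\gamma_{\eps,\tau})^2 .
$$
Discarding the range $\tau>T$, which does not contribute to $S_\Omega(t)$, we
find
$$
S_{\Omega_\eps}(t^\eps)-S_\Omega(t)\geq\int_{\tau_0}^T\Bigl(
\frac{(P_\tau+\eps\gamma_{\eps,\tau})^2}{\Omega_\eps^2}
-\frac{P_\tau^2}{\Omega^2}\Bigr)d\tau\, .
$$
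The classes $P_\tau$ and $\gamma_{\eps,\tau}$ stay in a bounded set, and
$\gamma_{\eps,\tau}\to\sigma^*K_X+\theta\Lambda_\tau$ for each $\tau$ as
$\eps\to 0$. Also $\Omega_\eps^2=(1+2\eps\lambda)\Omega^2+O(\eps^2)$. We divide
(\ref{compete}) by $\eps$ and conclude by dominated convergence.
\end{proof}

\section{Existence and obstructions}\label{s4}

\subsection{Moving the polarization}
In this subsection and the next, $\Omega$ is a polarization of $X$, and we
assume that
\begin{equation}\label{hyp}
K_X^2\geq 0\, ,\qquad K_X\cdot\Omega>0\, .
\end{equation}
Put $\Theta=2\lambda\Omega-K_X$. By (\ref{lambda}),
$$
\Theta^2=K_X^2\, ,\qquad\Theta\cdot\Omega=K_X\cdot\Omega\, .
$$
So both $K_X$ and $\Theta$ lie in $\cP$, and they are pseudoeffective. We write
$N=\Theta_-$ for the negative part of $\Theta$. This divisor is known to govern
the failure of the $J$-equation \cite{ks,dms}.

\begin{proposition}\label{prop:slope}
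Assume {\rm (\ref{hyp})}. Let $Z$ be an effective divisor on $X$ such that
$P=\Omega-Z$ is nef and big. Then there is a divisor $B$ with $0\leq B\leq N$
and $\Supp\,B\subset\Supp\,Z$ such that
$$
(K_X+B)\cdot P\geq\lambda P^2 .
$$
\end{proposition}

\begin{proof}
Let $Z=Z_++Z_-$ be the Zariski decomposition, and let $C_1,\ldots,C_l$ be the
components of $Z_-$. They are components of $Z$.

We first choose $B$. The function $B\mapsto\Theta\cdot B-\frac 12B^2$ is
strictly convex and proper on the span of the $C_i$. Let $B$ be its minimum
point among effective divisors in this span, with $B=0$ if $Z_-=0$. Then
\begin{equation}\label{kkt}
(\Theta-B)\cdot C_i\geq 0\quad\text{for all $i$, with equality if }
C_i\subset\Supp\,B\, .
\end{equation}
To see that $B\leq N$, write $B-N=B_1-B_2$, with $B_1$ and $B_2$ effective and
without common component. The support of $B_1$ lies in that of $B$, so
$$
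0=(\Theta-B)\cdot B_1=\Theta_+\cdot B_1+B_2\cdot B_1-B_1^2\geq -B_1^2\, .
$$
As the support of $B$ is exceptional, $B_1=0$.

Next we check that $M=K_X+B$ lies in $\cP$. Clearly $M\cdot\Omega>0$. By
(\ref{kkt}) we have $\Theta\cdot B=B^2$, that is,
$K_X\cdot B=2\lambda\Omega\cdot B-B^2$. Hence
$$
M^2=K_X^2+4\lambda\,\Omega\cdot B-B^2\geq 0\, .
$$

Now move $P$ in the nef direction $Z_+$, up to the class
$\Omega_1=P+Z_+=\Omega-Z_-$. By Lemma \ref{lemma:var},
$$
\frac{M\cdot P}{P^2}\geq\frac{M\cdot\Omega_1}{\Omega_1^2}\, .
$$
Finally, expanding and using $K_X\cdot\Omega=\lambda\Omega^2$, we get
$$
M\cdot\Omega_1-\lambda\Omega_1^2
=B\cdot\Omega+(\Theta-B)\cdot Z_--\lambda Z_-^2\, .
$$
The three terms on the right are nonnegative, the second by (\ref{kkt}).
\end{proof}

\subsection{Existence}
We can now prove the criterion for a single polarization.

\begin{theorem}\label{theotech}
Let $X$ be a compact K\"ahler surface with $c_1^2(X)\geq 0$, and let $\Omega$ be
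a K\"ahler class with $K_X\cdot\Omega>0$. If the negative part $N$ of
$2\lambda(\Omega)\Omega-K_X$ is klt, then $\Omega$ contains a K\"ahler metric of
constant scalar curvature.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$ with $\ord_F(N)\leq\theta A(F)$ for all $F$. Let $\mu$ be a
divisorial measure. We claim that the integrand in Proposition \ref{prop:beta}
is nonnegative for every $\tau<T$.

Write $P_\tau=\sigma^*\Omega-Z_Y$, where
$$
Z_Y=D_\tau+(\sigma^*\Omega-D_\tau)_-\, .
$$
Push forward to $X$, setting $Z=\sigma_*Z_Y$ and $P=\sigma_*P_\tau=\Omega-Z$.
The divisor $G=Z_Y-\sigma^*Z$ is contracted by $\sigma$, and
$\sigma^*P=P_\tau+G$. For each curve $E$ contracted by $\sigma$ we have
$G\cdot E=-P_\tau\cdot E\leq 0$. So $G$ is effective by Lemma \ref{lemma:neg},
which gives
$$
\sigma^*Z\leq Z_Y\, ,\qquad P^2=P_\tau^2+P_\tau\cdot G\geq P_\tau^2>0\, .
$$
The class $P$ is pseudoeffective, and $P\cdot C=P_\tau\cdot\sigma^*C\geq 0$ for
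every curve $C$ in $X$. Thus $P$ is nef and big. Let $B$ be the divisor given by
Proposition \ref{prop:slope}.

Let $F$ be a component of $\sigma^*B$. It is a component of $\sigma^*Z$, hence
of $Z_Y$. Therefore either $z_F(\tau)>0$, or $F$ lies in the negative part of
$\sigma^*\Omega-D_\tau$ and $F\cdot P_\tau=0$. Since
$\ord_F(B)\leq\ord_F(N)\leq\theta A(F)$ and $P_\tau$ is nef, we obtain
$\theta\Lambda_\tau\cdot P_\tau\geq\sigma^*B\cdot P_\tau$. It follows that
$$
(\sigma^*K_X+\theta\Lambda_\tau)\cdot P_\tau\geq(K_X+B)\cdot P\geq\lambda P^2
\geq\lambda P_\tau^2\, ,
$$
as claimed. By Proposition \ref{prop:beta} and Lemma \ref{lemma:alpha},
$$
\beta(\mu)\geq(1-\theta)\Ent(\mu)\geq\frac{1-\theta}{a}\,\|\mu\|_\Omega\, .
$$
The constant does not depend on $\mu$, so Theorem \ref{theo:val} applies.
\end{proof}

\subsection{Curves that are not log canonical}
For the converse we move the polarization toward a class that contracts the
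curve. The destabilizing degeneration is of the kind used in \cite{odaka,bhj},
but the contraction need not be projective here.

We use the theorem of Arezzo and Pacard \cite{ap}: if $\Omega$ is a cscK class
on a surface where no nonzero holomorphic vector field has a zero, then the
blow-up of any point has cscK classes arbitrarily close to the pull-back of
$\Omega$, and differing from it by multiples of the exceptional divisor. When
$\kappa\geq 0$ this can be iterated.

\begin{proposition}\label{prop:obstruction}
Let $X$ be a compact K\"ahler surface with $\kappa(X)\geq 0$. If every K\"ahler
class contains a cscK metric, then every exceptional curve $C\subset X$ is log
canonical.
\end{proposition}

\begin{proof}
We may assume that $C$ is connected. Blow up points over $C$ to get
$\sigma:Y\to X$ such that $\Delta=\sigma^{-1}(C)$ has simple normal crossings.
Suppose that some component $F$ has coefficient $b>1$ in $B_\Delta$.

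Let $Z$ be the $\QQ$-divisor supported on $\Delta$ with $Z\cdot F=-1$ and of
degree zero on the other components. By Lemma \ref{lemma:neg} it is effective,
with support $\Delta$. We have
$$
(K_Y+\Delta)\cdot Z=(\Delta-B_\Delta)\cdot Z=b-1>0\, .
$$

Fix a K\"ahler class $\Omega_0$ on $X$. Let $G$ be the divisor supported on $C$
such that $\Omega_\infty=\Omega_0+G$ vanishes on all components of $C$. Its
coefficients are positive, again by Lemma \ref{lemma:neg}. So $\Omega_\infty$ is
nef, and $\Omega_\infty^2=\Omega_\infty\cdot\Omega_0>0$. The formula for $\fF$
makes sense at $\sigma^*\Omega_\infty$, is continuous there, and gives
$$
\fF(\sigma^*\Omega_\infty,cZ)=-c(b-1)-\tfrac 23\lambda(\Omega_\infty)\,c^2Z^2 .
$$
Choose a rational $c>0$ so small that this number is negative and that
$\sigma^*G-cZ$ has positive coefficients along $\Delta$.

For $0<\eps<1$, the class
$\Omega_0+(1-\eps)G=\eps\Omega_0+(1-\eps)\Omega_\infty$ is K\"ahler, hence cscK.
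By \cite{ap}, there are cscK classes
$$
\Omega'=\sigma^*\Omega_\infty-G'
$$
on $Y$, where $G'$ is an arbitrarily small divisor supported on $\Delta$. For
small $G'$, the class $\Omega'-cZ$ is the sum of $\sigma^*\Omega_0$ and an
effective divisor supported on $\Delta$. It is positive on each component of
$\Delta$, because $\Omega'$ is K\"ahler and $Z$ has nonpositive degree there. So
it is nef, and $\fF(\Omega',cZ)\geq 0$ by Proposition \ref{prop:test}. Letting
$G'\to 0$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo}}
Extremal metrics on $X$ are cscK, so Proposition \ref{prop:obstruction} gives
one implication.

Conversely, assume that all exceptional curves are log canonical, and let
$\Omega$ be a polarization. Some multiple of $K_X$ is effective, so
$K_X\cdot\Omega\geq 0$. If equality holds, then $K_X$ is torsion and $\Omega$
contains a Ricci-flat metric \cite{yau}. Otherwise (\ref{hyp}) holds, and by
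Theorem \ref{theotech} it suffices to show that $N$ is klt.

This is clear if $N=0$. If not, let $C=\sum C_i$ be the support of $N$, which is
exceptional. Since $N\cdot C_i=\Theta\cdot C_i$, we have
$$
(B_C-N)\cdot C_i=-(K_X+\Theta)\cdot C_i=-2\lambda\,\Omega\cdot C_i<0\, .
$$
By Lemma \ref{lemma:neg}, all coefficients of $B_C-N$ along $C$ are positive.
Hence $N\leq\theta B_C$ for some $\theta\in(0,1)$. As $C$ is log canonical,
$\ord_F(N)\leq\theta A(F)$ for every $F$. \qed

\section{Applications}\label{s5}

\subsection{Relation to the $J$-equation}
When $c_1<0$, the $J$-equation is solvable exactly when $\Theta$ is K\"ahler
\cite{chen,sw}, and $\Omega$ is then a cscK class \cite{cc}. This falls under
the case $N=0$ of Theorem \ref{theotech}. The criteria of \cite{dervan,zhang}
improve on the $J$-equation by using the entropy through one global constant,
the $\alpha$- or $\delta$-invariant. In our proof the entropy is used curve by
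curve.

To measure the difference, suppose that (\ref{hyp}) holds and that $X$ has a
single irreducible curve $C$ of negative self-intersection, smooth of genus $g$,
with $C^2=-e$. Then
$$
N=\max\Bigl(0,\ 1+\frac{2g-2-2\lambda\,\Omega\cdot C}{e}\Bigr)\,C\, .
$$
The class $\Theta$ is nef when $\lambda\,\Omega\cdot C\geq g-1+e/2$. Theorem
\ref{theotech} only asks that $\lambda\,\Omega\cdot C>g-1$, which is automatic
for $g\leq 1$.

\subsection{Minimal surfaces}
\begin{proof}[Proof of Corollary \ref{cor:min}]
If $X$ is minimal and $\kappa(X)\geq 0$, then $K_X$ is nef, so $c_1^2\geq 0$ and
Theorem \ref{theo} applies. Otherwise $X$ is $\PP^2$ or a ruled surface $\PP(E)$
over a curve of genus $g$, and the answer is known. If $E$ is polystable, every
class contains a locally symmetric metric. If $E$ is neither polystable nor
decomposable, no class contains an extremal metric \cite{acgt2}. If $E$ is
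decomposable and not polystable, every class contains an extremal metric when
$g\leq 1$, and some class does not when $g\geq 2$ \cite{calabi,acgt1}.
\end{proof}

\subsection{Surfaces in $\PP^3$}
\begin{proof}[Proof of Corollary \ref{cor:p3}]
The surfaces in question are smooth, with $K_X$ ample and Picard number two
\cite{lopez}. The closed cone of curves has two boundary rays, and each
irreducible negative curve spans one of them. Let $H$ be the hyperplane class.

If $X$ contains a line $\ell$, then $\ell^2=2-d<0$. The residual pencil $H-\ell$
is nef of square zero, so it spans the other ray. Hence $\ell$ is the only
exceptional curve, and it is log canonical by (\ref{smooth}).

If $X$ contains a conic $Q$, the residual curve $R$ in the plane of $Q$ is
smooth of degree $d-2$. We have $Q^2=6-2d<0$ and $R^2=2-d<0$, while $Q+R=H$ is
not exceptional. So the exceptional curves are $Q$ and $R$. By (\ref{smooth}),
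$Q$ is log canonical, and $R$ is log canonical exactly when $d=5$. In both cases
we conclude by Theorem \ref{theo}.
\end{proof}

\subsection{A blow-up of a $K3$ surface}
Let $X_0$ be an elliptic $K3$ surface of Picard number $10$, with fiber class
$f$, a section $S$ and a fiber of type $II^*$. The section and the nine
components of this fiber are $(-2)$-curves. Their dual graph is a tree with one
branch vertex $C_0$ and three arms, of lengths $1$, $2$ and $6$. The long arm is
$C_1,\ldots,C_5,C_6=S$. A divisor class on $X_0$ is nef if, and only if, it is
nonnegative on these ten curves \cite{nikulin}.

Let $X$ be the blow-up of $k$ distinct points of $S$ that lie on smooth fibers.
Denote by $E_j$ the exceptional divisors, by $f_j$ the strict transforms of
these fibers, and by $\Delta$ the strict transform of the union of the ten
curves.

\begin{proof}[Proof of Proposition \ref{prop:k3}]
We first find the negative curves. Let $C\neq S$ be an irreducible curve in
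$X_0$ that is not contained in a fiber. Put $x=C\cdot f$ and $y=C\cdot S$. The
class $C-yf$ is nonnegative on the ten curves, hence nef, and so $C^2\geq 2xy$.
The multiplicities $m_j$ of $C$ at the $k$ points satisfy $m_j\leq x$ and
$\sum m_j\leq y$. The strict transform of $C$ thus has square at least
$xy\geq 0$. Therefore the irreducible negative curves of $X$ are the $E_j$, the
$f_j$ and the components of $\Delta$.

Consider a connected exceptional curve in $X$. The only negative curve that
meets $f_j$ is $E_j$, and $(f_j+E_j)^2=0$. So if our curve contains $f_j$, it
equals $f_j$, which is smooth elliptic and hence log canonical. Otherwise,
contract the $E_j$ that it contains. What remains is a point, or a subtree of
the tree above that omits some component of the $II^*$ fiber. All its
self-intersections are $-2$, except that the one of $S$ may be smaller. Such a
subtree is a chain, or a fork two of whose arms are single $(-2)$-curves, or one
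of the diagrams $E_6$, $E_7$, $E_8$. Each of these contracts to a quotient
singularity. Hence all exceptional curves of $X$ are log canonical.

We now find an unstable class. Let $H$ be the pull-back to $X$ of the nef class
on $X_0$ of degree $1$ on $C_0$ and $0$ on the other nine curves. Since
$-2+\frac 12+\frac 23+\frac 67=\frac 1{42}$, we have $H^2=42$. Put
$z=6/(6k+7)$. Let $Z$ be the divisor supported on $\Delta$ with coefficient
$6-i+iz/6$ on $C_i$ for $0\leq i\leq 6$, and with the fiber multiplicities $3$
and $4,2$ on the two short arms. Then $Z\cdot C_0=z/6$, and $Z$ has degree zero
on the other components of $\Delta$. So $Z$ is nef, and
$$
Z^2=z,\quad Z\cdot\Delta=\frac z6,\quad K_X\cdot Z=kz,\quad
H\cdot Z=6,\quad H\cdot\Delta=1,\quad K_X\cdot H=0\, .
$$
Take $W=7Z$ and $\Omega=H+W$. As $k\to\infty$ we have $z\to 0$ and $kz\to 1$.
Therefore $\lambda(\Omega)\to 7/126=1/18$, and
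$$
\fF(\Omega,W)\longrightarrow 2-7+\frac{84}{18}=-\frac 13\, .
$$
Fix $k$ with $\fF(\Omega,W)<0$, and add a small K\"ahler class to $\Omega$. We
get a K\"ahler class $\Omega'$ such that $\Omega'-W$ is nef and
$\fF(\Omega',W)<0$. By Proposition \ref{prop:test}, $\Omega'$ contains no cscK
metric, and hence no extremal metric.
\end{proof}

\end{document}
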